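# Critical fluctuations in renewal models: the exact universality class, and sharp asymptotics outside it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zamparo proved that in a critical renewal model with regularly varying waiting times, all extensive observables have asymptotically the same large deviation probabilities along the phase transition segment. We give a necessary and sufficient condition on the waiting time law for this universality, together with the asymptotics. For smooth laws that decay faster than every power, universality fails. In that case we determine the probabilities of smooth observables up to a factor $1+o(1)$, for both large and moderate deviations. A single formula covers lognormal tails, all stretched exponential tails, and nearly exponential tails such as $e^{-s/\log s}$.

## 1. Setting and previous results

A critical constrained pinning model is determined by its effective waiting time law, written $p_o$ in [Z] and $p$ here. This is an aperiodic probability on $\mathbb N=\{1,2,\dots\}$ with finite mean $\mu$ and $\limsup_s s^{-1}\log p(s)=0$. In particular its support is infinite and $\mu>1$.

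Let $S,S_1,S_2,\dots$ be i.i.d. with law $p$, and put
$$T_n=S_1+\dots+S_n,\qquad Q(x)=P(S>x),\qquad u_t=\sum_{n\ge0}P(T_n=t).$$
The renewal theorem gives $u_t\to1/\mu$. By [Z, Section 3], the model of size $t$ is the law
$$\mathbf P_t(s_1,\dots,s_n)=u_t^{-1}\prod_{i=1}^n p(s_i),\qquad n\ge1,\quad s_1+\dots+s_n=t .$$
We call the $s_i$ *gaps* and write $M$ for the largest one.

An *observable* is a sum $W_t=\sum_i f(s_i)$, where $f:\mathbb N\to\mathbb R^d$ and $f(s)/s\to r$. Values of $f$ off the support of $p$ are irrelevant. The typical value of $W_t/t$ is $\rho=Ef(S)/\mu$, and as in [Z] we assume $\rho\ne r$. The events of interest are $\{W_t/t\in\mathcal H_\alpha\}$, where
$$\mathcal H_\alpha=\{w:(\rho-r)\cdot(w-(1-\alpha)r-\alpha\rho)\le0\}.$$

Put $h(s)=(\rho-r)\cdot(\rho s-f(s))/\|\rho-r\|^2$ and $Y=Y^h=\sum_i h(s_i)$. Then
$$\{W_t/t\in\mathcal H_\alpha\}=\{Y\ge at\},\qquad a=1-\alpha .$$
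The function $h$ is *admissible*, meaning that $h(s)/s\to1$ and $Eh(S)=0$. Every admissible $h$ arises in this way, from $f(s)=s-h(s)$. We therefore work with $h$.

**The best previous result for general observables** is, to my knowledge, the following.

**Theorem (Zamparo [Z]).** *If $p$ is regularly varying with index $-\kappa-1$, where $\kappa\ge1$, then for every admissible $h$ and $a\in(0,1]$,*
$$\lim_{t\to\infty}\frac{\mathbf P_t(Y\ge at)}{t\,Q(t)}=\frac1\mu\Big[(1-a)a^{-\kappa}-\int_a^1y^{-\kappa}\,dy\Big].\tag{1.1}$$

More is known for one observable, the number of gaps $N_t$. Since $\mathbf P_t(N_t=n)=P(T_n=t)/u_t$, local large deviation theorems for i.i.d. sums apply to it.

- The big-jump domain is treated in [DDS, BBY]. The largest gap given $N_t$, for regularly varying $p$, is treated in [GZ].
- Tails $e^{-s^\beta L(s)}$ with $\beta<1$ are treated in [BM], following [N, R].
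- The paper [EJU] treats analytic weights $e^{-\psi}$. Its hypotheses include $s\psi'(s)/\log s\to\infty$ and $s\psi'(s)\le c\,\psi(s)$ with $c<1$. The latter excludes $\psi(s)=s/\log s$.

A general observable requires the joint behaviour of $T_n$ and $\sum_{i\le n} h(S_i)$, which these theorems do not give. Sharp results for renewal–reward processes with dependent rewards are available under exponential moment conditions [Ch]. For stopped sums in a stable domain of attraction, without the pinning constraint, see [CP].

## 2. Results

The notation $a_t\sim b_t$ includes the assertion that both sides are eventually positive.

### The universality class

Let $v_k=\sum_{j=0}^ku_ju_{k-j}$. The expected number of gaps longer than $at$ is
$$B_t(a)=u_t^{-1}\sum_{at<s\le t}p(s)\,v_{t-s}.$$
Write $\nu(x,y]=Q(x)-Q(y)$. The following condition is a local form of Cline's intermediate regular variation [Cl].

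**(U)** For every $\lambda>1$, we have $\nu(x,\lambda x]>0$ for all large $x$, and
$$\lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ \frac{\nu(x,(1+\delta)x]}{\nu(x,\lambda x]}=0 .$$

**Theorem A.** *For an arbitrary critical model, the following are equivalent.*

(a) *Condition (U) holds.*

(b) *$\mathbf P_t(Y^h\ge at)\sim\mathbf P_t(Y^{\tilde h}\ge at)$ for all admissible $h,\tilde h$ and all $a\in(0,1)$.*

(c) *$\mathbf P_t(Y^h\ge at)\sim B_t(a)$ for all admissible $h$ and all $a\in(0,1)$.*

*When they hold, the symmetric difference of $\{Y\ge at\}$ and $\{M>at\}$ has probability $o(B_t(a))$.*

Theorem A contains Zamparo's theorem. Suppose only that the tail $Q$ is regularly varying with index $-\kappa\le-1$. Then (U) holds. Since $v_k=k/\mu^2+o(t)$ uniformly in $k\le t$,
$$B_t(a)=\frac1\mu\int_{at}^t\big(Q(at)-Q(y)\big)\,dy+o(tQ(at)).$$
This gives (1.1) for $a<1$, and the case $a=1$ follows by monotonicity.

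Condition (U) also holds whenever $p(s')\asymp p(s)$ for $s\le s'\le2s$. This includes laws with no tail exponent, such as $p(s)\propto s^{-4+\sin\log\log(s+2)}$.

On the other hand, (U) implies $Q((1+\delta)x)\ge Q(x)/2$ for some $\delta>0$ and all large $x$. So universality fails for every tail that decays faster than all powers.

### Sharp asymptotics outside the universality class

**(S1)** $p(s)\sim e^{-\psi(s)}$, where $\psi$ is $C^2$ near infinity, $0\le-\psi''(s)\le C\psi'(s)/s$ for large $s$, and
$$\psi'(s)\to0,\qquad s\psi'(s)\to\infty,\qquad \frac{D(s)}{\log s}\to\infty,\quad\text{where } D(s)=\psi(s)-s\psi'(s).$$

**(S2)** $h$ is admissible and $h(s)=H(s)+o(1/\psi'(s))$, where $H$ is $C^2$ near infinity, $H'(s)\to1$, and $\psi'(s)H''(s)=o(|\psi''(s)|)$.

Up to additive constants, (S1) allows $\psi(s)=(\log s)^\beta$ with $\beta>1$, $\psi(s)=s^\beta$ with $0<\beta<1$, $\psi(s)=s/\log s$, and $\psi(s)=s/\log\log s$. If $f(s)=rs+O(1)$, then (S2) holds with $H(s)=s$.

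**Theorem B.** *Assume (S1) and (S2). Let $x=x_t\to\infty$ satisfy*
$$\limsup_t\, x/t<1,\qquad t\,\psi(x)/x^2\to0.\tag{2.1}$$
*For large $t$ and each $s\in J=[x/8,2x]$, there is a unique $\theta_s\in[0,2\psi'(s)]$ such that*
$$\sum_{1\le w\le\sqrt t}p(w)\exp\big\{\psi'(s)w-\theta_s\big(H'(s)w-h(w)\big)\big\}=1.\tag{2.2}$$
*Put*
$$\Phi(s)=\psi(s)+\psi'(s)(t-s)-\theta_s\big[H(s)+H'(s)(t-s)-x\big].$$
*Then*
$$\boxed{\ \mathbf P_t(Y\ge x)\sim\frac{t-x}{\mu\,\psi'(x)}\,\exp\Big\{-\min_{s\in J}\Phi(s)\Big\}.\ }\tag{2.3}$$
*In particular, with $\sigma^2=Eh(S)^2/\mu$,*
$$\mathbf P_t(Y\ge x)=\frac{t-x}{\mu}\,Q\big(H^{-1}(x)\big)\exp\Big\{\big(\tfrac12+o(1)\big)\sigma^2(t-x)\psi'(x)^2+o(1)\Big\}.\tag{2.4}$$
*Moreover, $\Phi$ has a minimiser $s^*\sim x$ with the following property. Let $\gamma>0$ and $\Delta\gg\sqrt t+1/\psi'(x)$. Conditionally on $Y\ge x$, with probability tending to one, $|M-s^*|\le\Delta$ and all other gaps are at most $t^\gamma$.*

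Condition (2.1) holds for $x=at$ with $a\in(0,1)$, which is the problem of [Z]. It also allows moderate deviations. For $\psi(s)=s^\beta$ it allows all $x=o(t)$ with $x\gg t^{1/(2-\beta)}$.

Under (S1) we have $B_t(a)\sim(1-a)tQ(at)/\mu$. So (2.4) shows two ways in which the ratio $\mathbf P_t(Y\ge at)/B_t(a)$ depends on the observable.

- If $p(s)\sim Ce^{-(\log s)^2}$ and $H(s)=s+cs/\log s$, the ratio tends to $e^{2c}$.
- If $p(s)\sim Cs^{-k}e^{-s^\beta}$ and $H(s)=s$, the ratio tends to $1$ for $\beta<\frac12$, to $e^{\sigma^2(1-a)/(8a)}$ for $\beta=\frac12$, and to $\infty$ for $\beta>\frac12$.

Together the two theorems cover every model given by exp–log formulas. A *logarithmico-exponential* function is built near infinity from $s$ and real constants by arithmetic operations, $\exp$ and $\log$.

**Corollary C.** *Consider a critical model with $p(s)\sim e^{-\psi(s)}$ and an observable with $f(s)=F(s)+O(1)$, where $\psi$ and the components of $F$ are logarithmico-exponential. Then either (U) holds, or (S1) and (S2) hold. Hence Theorem A or Theorem B determines $\mathbf P_t(W_t/t\in\mathcal H_\alpha)$ up to a factor $1+o(1)$ for every $\alpha\in(0,1)$.*

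**Scope and credit.** For $N_t$, Theorem B overlaps with consequences of the i.i.d. results cited above, and I claim no novelty in that overlap. I do not treat the crossover window $x^2\asymp t\psi(x)$. Outside (U), I give no formula for laws or rewards too irregular for (S1) and (S2).

Truncated exponential tilting and optimisation over the size of one large jump are classical ideas [FN, N, R, EJU]. In Theorem B we combine them with a linearisation of both $\psi$ and $H$. This reduces the two-dimensional problem to a one-dimensional renewal estimate, so no local limit theorem is needed.

## 3. Proof of Theorem A

Write $Y_n=\sum_{i\le n}h(S_i)$ and $\|h\|=\sup_s|h(s)|/s$. Removing one marked gap gives, for any $F\ge0$,
$$u_t\,\mathbf E_t\sum_iF(s_i;\text{other gaps})=\sum_{s=1}^tp(s)\sum_{n\ge0}(n+1)E\big[F(s;S_1,\dots,S_n);\,T_n=t-s\big].\tag{3.1}$$
Since $\sum_n(n+1)P(T_n=k)=v_k$, this confirms the interpretation of $B_t$.

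We have $v_k\le k+1$ and $v_k\sim k/\mu^2$. So there are $c,C>0$, depending only on $p$, such that for fixed $0<a<a'\le1$ and large $t$,
$$c(1-a')\,t\,\nu(at,a't]\le B_t(a)-B_t(a')\le Ct\,\nu(at,a't].\tag{3.2}$$
Here $B_t(1)=0$. In particular $B_t(a)\le CtQ(at)\to0$.

### 3.1 Two general estimates

**Lemma 1.** *For every critical model, admissible $h$, and $\delta,\varepsilon\in(0,1)$, we have $\mathbf P_t(|Y|>\varepsilon t)\to0$ and*
$$\mathbf P_t(M>\delta t)=(1+o(1))B_t(\delta),\qquad \mathbf P_t(M>\delta t,\ |Y-M|\ge\varepsilon t)=o(1)\,B_t(\delta).$$

*Proof.* By the strong law of large numbers, the event
$$A_t=\Big\{\max_{n\le t}|Y_n|>\varepsilon t/2\Big\}\cup\Big\{\max_{i\le t}S_i>\delta t\Big\}$$
has probability $o(1)$. The first claim follows from $u_t\mathbf P_t(|Y|>\varepsilon t)\le P(A_t)$.

Call a gap of length $s>\delta t$ *bad* if another gap exceeds $\delta t$ or if $|Y-s|\ge\varepsilon t$. We count bad gaps using (3.1).

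Since $\max_{s\le t}|h(s)-s|=o(t)$, badness forces the remaining gaps to realise $A_t$ when $t$ is large. It also forces their total length $k=t-s$ to be at least $t\min\{\delta,\varepsilon/(2\|h\|)\}$.

The events $\{T_n=k\}$ are disjoint in $n$. So the inner sum in (3.1) is at most $(k+1)P(A_t)\le CP(A_t)v_k$. The expected number of bad gaps is therefore $o(1)B_t(\delta)$, which gives the other two claims. ∎

Consequently, for $0<a<a'<1$,
$$\mathbf P_t(Y\ge at)\ge(1-o(1))B_t(a').\tag{3.3}$$

**Lemma 2.** *Suppose that $\pi_t$ is eventually positive and*
$$\pi_t\to0,\qquad \pi_{\lceil t/2\rceil}=O(\pi_t),\qquad B_t(\delta)=O(\pi_t)\ \text{ for every }\delta\in(0,1).\tag{3.4}$$
*Then for every admissible $h$ and $0<\varepsilon<a<1$,*
$$\mathbf P_t\big(Y\ge at,\ M\le(a-\varepsilon)t\big)=o(\pi_t).$$

*Proof.* By Lemma 1, it suffices to find $\delta>0$ with $\mathbf P_t(Y\ge at,\,M\le\delta t)=o(\pi_t)$.

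After changing finitely many $\pi_t$, we may assume that for some $k\ge1$ and all $t$,
$$0<\pi_t\le1,\qquad \pi_{\lceil t/2\rceil}\le2^k\pi_t,\qquad t\,\nu(t/4,t/2]\le C\pi_t.$$
The last bound uses (3.2). Put $\beta=1/(2k)$, and let $t_j=\lceil t/2^j\rceil$ for those $j\ge0$ with $2^j<t$. The intervals $(t_j/4,t_j/2]$ cover $[1,t/2]$, and $\pi_{t_j}\le\pi_{t_j}^\beta\le2^{j/2}\pi_t^\beta$. Hence
$$E[S^2;S\le t/2]\le C\sum_jt_j\pi_{t_j}\le Ct\,\pi_t^\beta.\tag{3.5}$$

We now use the Fuk–Nagaev argument [FN]. Fix $\delta<\beta a/2$, and put $X_i=h(S_i)\mathbf 1_{\{S_i\le\delta t\}}$ and $y=2\delta t$. For large $t$ we have $EX_i\le0$ and $X_i\le y$.

Choose $\lambda>0$ with $e^{\lambda y}=\pi_t^{-\beta}$. For $z\le y$ we have $e^{\lambda z}\le1+\lambda z+z^2e^{\lambda y}/y^2$. Together with (3.5), this gives $Ee^{\lambda X_1}\le1+C/t$. The maximal inequality for nonnegative supermartingales yields
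$$u_t\mathbf P_t(Y\ge at,\,M\le\delta t)\le P\Big(\max_{n\le t}\sum_{i\le n}X_i\ge at\Big)\le Ce^{-\lambda at}=C\pi_t^{\beta a/(2\delta)}=o(\pi_t).\qquad∎$$

### 3.2 A reformulation of (U)

Call a sequence of nonincreasing functions $G_t:(0,1)\to[0,\infty)$ *asymptotically continuous* if, for every $a$, $G_t(a)$ is eventually positive and
$$\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\frac{G_t(a-\varepsilon)}{G_t(a+\varepsilon)}=1 .$$
By compactness of $[a,a']$, this implies $G_t(a)\asymp G_t(a')$ for all fixed $a,a'\in(0,1)$.

**Lemma 3.** *Condition (U) holds if and only if $B_t$ is asymptotically continuous.*

*Proof.* Assume (U), fix $a$, and put $\lambda=(1+a)/(2a)$. By (3.2), $B_t(a)\ge c_at\,\nu(at,\lambda at]>0$ for large $t$. With $x=(a-\varepsilon)t$ and $1+\delta=(a+\varepsilon)/(a-\varepsilon)$, (3.2) also gives
$$\frac{B_t(a-\varepsilon)-B_t(a+\varepsilon)}{B_t(a-\varepsilon)}\le C_a\frac{\nu(x,(1+\delta)x]}{\nu(x,\lambda x]}.$$
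So $B_t$ is asymptotically continuous.

Conversely, given $\lambda>1$, put $a=\lambda^{-1/2}$, $t=\lceil x/a\rceil$ and $\delta=\varepsilon/a$. For small $\varepsilon$ and large $x$, (3.2) gives
$$c_at\,\nu(x,(1+\delta)x]\le B_t(a-\varepsilon)-B_t(a+\varepsilon),\qquad 0<B_t(a+\varepsilon)\le Ct\,\nu(x,\lambda x].$$
Condition (U) follows. ∎

### 3.3 (a) implies (c)

Take $\pi_t=B_t(1/4)$. By Lemma 3, $B_t(\delta)\asymp\pi_t$ for every $\delta\in(0,1)$. By (3.2),
$$\pi_{\lceil t/2\rceil}\le Ct\,\nu(t/8,\lceil t/2\rceil]\le CB_t(1/8)=O(\pi_t).$$
So (3.4) holds. Lemmas 1 and 2 give
$$\mathbf P_t\big(\{Y\ge at\}\,\triangle\,\{M>at\}\big)\le B_t(a-\varepsilon)-B_t(a+\varepsilon)+o(\pi_t).$$
Divide by $B_t(a)$, let $t\to\infty$, and then let $\varepsilon\downarrow0$. The symmetric difference has probability $o(B_t(a))$. Since $\mathbf P_t(M>at)\sim B_t(a)$ by Lemma 1, (c) follows.

Clearly (c) implies (b).

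### 3.4 (b) implies (a)

Let $h_1(s)=s-\mu$ and $\Pi_t(a)=\mathbf P_t(Y^{h_1}\ge at)$.

**Step 1: $\Pi_t$ is asymptotically continuous.** We use a gliding hump construction.

Let $h$ be admissible, and let $t$ be so large that $h>0$ on $(t,\infty)$. Since the support of $p$ is infinite, there is $t'>t$ with
$$c'=E[h(S);S>t]\,\big/\,E[h(S);t<S\le t']\in[1,2].$$
Define $h^{[t]}$ to equal $h$ on $[1,t]$, $c'h$ on $(t,t']$, and $0$ beyond $t'$. It has finite support and mean zero, and $\|h^{[t]}\|\le2\|h\|$. So $h+\delta h^{[t]}$ is admissible for every real $\delta$, and it equals $(1+\delta)h$ on $[1,t]$.

Positivity of $\Pi_t(a)$ is part of (b). If asymptotic continuity fails at $a$, there is $c>1$ such that one of the following holds for all small $\varepsilon>0$:
$$\text{(I)}\quad\limsup_t\frac{\Pi_t(a-\varepsilon)}{\Pi_t(a)}>c,\qquad\qquad\text{(II)}\quad\liminf_t\frac{\Pi_t(a+\varepsilon)}{\Pi_t(a)}<\frac1c .$$
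By monotonicity it then holds for every $\varepsilon$ for which it makes sense. Put $\delta_j=(1-a)2^{-j}$ in case (I) and $\delta_j=-(1-a)2^{-j}$ in case (II).

Given an admissible $h_j$, apply (b) at the level $a/(1+\delta_j)\in(0,1)$. We obtain an arbitrarily large $t_j>t_{j-1}$ for which
$$\frac{\mathbf P_{t_j}\big((1+\delta_j)Y^{h_j}\ge at_j\big)}{\Pi_{t_j}(a)}\quad\text{is }>c\text{ in case (I), and }<1/c\text{ in case (II)}.\tag{3.6}$$
Set $h_{j+1}=h_j+\delta_jh_j^{[t_j]}$.

Since $\|h_{j+1}-h_j\|\le2|\delta_j|\,\|h_j\|$, the $h_j$ converge in norm to some $h$. The limit is admissible, because both defining conditions are closed in this norm. On $[1,t_j]$,
$$h=(1+\delta_j)\,h_j\prod_{i>j}(1+\delta_i).$$
The last product is at least $1$ in case (I), and lies in $(0,1]$ in case (II). Under $\mathbf P_{t_j}$ all gaps lie in $[1,t_j]$. Hence (3.6) remains true, for every $j$, with $Y^h$ in place of $(1+\delta_j)Y^{h_j}$. This contradicts (b).

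**Step 2: $B_t$ is asymptotically continuous.** Take $\pi_t=\Pi_t(1/2)$. It tends to zero by Lemma 1. By (3.3) and Step 1, $B_t(\delta)=O(\Pi_t(\delta/2))=O(\pi_t)$.

Let $t'=\lceil t/2\rceil$. Forcing a renewal at $t'$ and using Lemma 1 gives
$$\Pi_t(1/8)\ge\frac{u_{t'}u_{t-t'}}{u_t}\,\Pi_{t'}(1/2)\,\mathbf P_{t-t'}(Y^{h_1}\ge-t/8)\ge c\,\pi_{t'}.$$
So (3.4) holds, and Lemma 2 gives $\Pi_t(a+2\varepsilon)\le B_t(a+\varepsilon)+o(\pi_t)$. Combining this with (3.3),
$$(1-o(1))\,\Pi_t(a+2\varepsilon)\le B_t(a+\varepsilon)\le B_t(a-\varepsilon)\le(1+o(1))\,\Pi_t(a-2\varepsilon).$$
By Step 1, $B_t$ is asymptotically continuous. Lemma 3 gives (U). ∎

## 4. Proof of Theorem B

All estimates in this section hold for large $t$, uniformly in $s\in J$. We may assume $\gamma\le1/2$.

### 4.1 Scales

Put $\tau=\psi'(x)$. Since $x\tau\le\psi(x)$, conditions (S1) and (2.1) give
$$\tau\to0,\qquad x\tau\to\infty,\qquad t\tau=o(x),\qquad\sqrt t=o(x).$$
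Since $|(\log\psi')'(w)|\le C/w$, we have $\psi'(w)\sim\tau$ when $w\sim x$. On $[x/16,3x]$ we have
$$\psi'\asymp\tau,\qquad\psi''=O(\tau/x),\qquad H''=o(1/x).$$

Both $\sqrt t$ and $1/\tau$ are $o(\sqrt{x/\tau})$. Decreasing $\Delta$ if necessary, we may therefore assume
$$\sqrt t+1/\tau\ll\Delta\ll\sqrt{x/\tau}.$$
Then $\Delta=o(x)$. For integers $w$ with $|w-s|\le\Delta$, Taylor's formula gives
$$p(w)=(1+o(1))\,e^{-\psi(s)-\psi'(s)(w-s)},\qquad |h(w)-H(s)-H'(s)(w-s)|\le\omega,\tag{4.1}$$
where $\omega=\omega_t=o(1/\tau)$.

Finally, $\psi'\to0$ and $(1/\psi')'\to0$. Comparison with an integral and l'Hôpital's rule therefore give
$$Q(y)\sim e^{-\psi(y)}/\psi'(y).\tag{4.2}$$

### 4.2 Tilted weights

For $0\le\theta\le2\psi'(s)$ define
$$q_{s,\theta}(w)=p(w)\,e^{\psi'(s)w-\theta(H'(s)w-h(w))},\qquad V(w)=\psi(w)-\psi'(s)w+\theta\big(H'(s)w-H(w)\big).$$
Fix $w_0$ so large that $\psi''\le0$, $\psi'|H''|\le|\psi''|/4$ and $0\le h(w)\le2w$ on $[w_0,\infty)$. For $w_0\le w\le3x$ we have $\theta\le C\psi'(w)$. So (S2) gives $q_{s,\theta}(w)\le Ce^{-V(w)}$ in that range.

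On $[w_0,s]$ we have $\theta\le2\psi'(w)$, and hence
$$\tfrac32\psi''\le V''=\psi''-\theta H''\le\tfrac12\psi''\le0.\tag{4.3}$$
Also $V'(s)=0$ and $V(w_0)=O(1)$. Integrating (4.3) once shows that $V'(w)$ lies between $\frac12$ and $\frac32$ times $\psi'(w)-\psi'(s)$. Integrating again,
$$\tfrac12D(w)-C\le V(w)\le\tfrac32\psi(w)+C\qquad(w_0\le w\le s).\tag{4.4}$$
On $[s,s+\Delta]$ we have $V(w)=V(s)+o(1)$. Since $D(w)/\log w\to\infty$, it follows that for every $K$,
$$p(w)+q_{s,\theta}(w)\le C_Kw^{-K}\qquad(1\le w\le s+\Delta).\tag{4.5}$$

The exponent in $q_{s,\theta}$ is $O(\tau w)$, so $|q_{s,\theta}(w)-p(w)|\le C_K\tau w^{-K}$ in the same range. Thus, for any $\varphi$ of polynomial growth and any cutoff $L\in[t^\gamma,s+\Delta]$,
$$\sum_{w\le L}q_{s,\theta}(w)\varphi(w)=E\varphi(S)+O(\tau).\tag{4.6}$$
By (4.5), changing $L$ within this range changes the sum by $O(t^{-K})$ for every $K$.

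### 4.3 The function $\Phi$

Let $F(s,\theta)=\sum_{w\le\sqrt t}q_{s,\theta}(w)$. By (4.5) and (4.6),
$$F(s,0)=1+\mu\psi'(s)+O(\tau^2),\qquad\partial_\theta F=-\mu+o(1).$$
So (2.2) has a unique root $\theta_s\in[0,2\psi'(s)]$. It is $C^1$ in $s$, and $\theta_s\sim\psi'(s)$.

Put $\zeta_s=\theta_sH'(s)-\psi'(s)$ and $q_s=q_{s,\theta_s}$. Then
$$q_s(w)=p(w)e^{\theta_sh(w)-\zeta_sw},\qquad\Phi(s)=\psi(s)+\theta_s(x-H(s))-\zeta_s(t-s).$$
Expanding (2.2) to second order, with the remainder controlled by (4.5), gives
$$\mu\zeta_s=\tfrac12E\big(\theta_sh(S)-\zeta_sS\big)^2+O(\tau^3).$$
Hence $\zeta_s=O(\tau^2)$, and then
$$\zeta_s=\tfrac12\sigma^2\theta_s^2+O(\tau^3).\tag{4.7}$$

Define
$$m_s=\frac{\sum_{w\le\sqrt t}q_s(w)h(w)}{\sum_{w\le\sqrt t}q_s(w)\,w},\qquad g(s)=x-H(s)-(t-s)m_s .$$
By (4.6), $m_s=O(\tau)$. Differentiating (2.2) in $s$ gives $\zeta_s'=m_s\theta_s'$. Comparing this with the definition of $\zeta_s$,
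$$\theta_s'\,\big(H'(s)-m_s\big)=\psi''(s)-\theta_sH''(s).$$
So $\theta_s'\le0$ by (4.3), and $\theta_s'=O(\tau/x)$. Since $\partial_sq_s(w)=\theta_s'(h(w)-m_sw)q_s(w)$, also $m_s'=O(\tau/x)$. Using $t\tau=o(x)$, we obtain
$$\Phi'(s)=\theta_s'\,g(s),\qquad g'(s)=-1+o(1).\tag{4.8}$$

Let $\hat s=H^{-1}(x)\sim x$. Then $g(\hat s)=O(t\tau)$. So $g$ has a unique zero in $J$, namely $s^*=\hat s+O(t\tau)\sim x$. By (4.8), $\Phi^*:=\Phi(s^*)$ is the minimum of $\Phi$ on $J$, and
$$\Phi(\hat s)-\Phi^*=O\big((\tau/x)(t\tau)^2\big)=o(t\tau^2).$$
Since $\Phi(\hat s)=\psi(\hat s)-\zeta_{\hat s}(t-\hat s)$ and $\sigma^2>0$, (4.7) gives
$$\Phi^*=\psi(\hat s)-\big(\tfrac12+o(1)\big)\sigma^2(t-x)\tau^2.\tag{4.9}$$
By (4.2) and (4.9), (2.4) will follow from (2.3).

Put $\mathcal R=t\tau^{-1}e^{-\Phi^*}$, which is the order of the right side of (2.3).

### 4.4 The largest gap lies in $J$

**The case $M>2x$.** By (4.9), $\psi(2x)-\Phi^*\ge\psi(2x)-\psi(\hat s)\ge cx\tau\to\infty$. So (3.1) and (4.2) give
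$$\mathbf P_t(M>2x)\le CtQ(2x)=o(\mathcal R).$$

**The case $M\le x/8$.** Take $s=x/8$, $\theta=\theta_s$ and $\eta=V(s)/(4s)$. By (4.4), $V(s)\to\infty$ and $\eta=O(\psi(x)/x)$. Hence $t\eta=o(x)$ by (2.1).

Concavity of $V$ gives $V(w)\ge4\eta w-C$ on $[w_0,s]$. So $\eta|h(w)|\le V(w)/2+C$ there. By (4.4), $q_s(w)e^{\eta|h(w)|}\le C_Kw^{-K}$ for all $w\le s$. Taylor's formula and (4.6) now yield
$$\sum_{w\le s}q_s(w)e^{\eta h(w)}\le1+C(t^{-2}+\eta\tau+\eta^2).$$

On $\{T_n=t,\ Y_n\ge x\}$ we have $1\le e^{(\theta_s+\eta)(Y_n-x)-\zeta_s(T_n-t)}$. Summing the resulting bound over $n\le t$,
$$u_t\mathbf P_t(Y\ge x,\ M\le s)\le t\exp\big\{\zeta_st-\theta_sx-(1+o(1))\eta x\big\}.$$
Here $\zeta_st-\theta_sx=V(s)-\Phi(s)$ and $\eta x=2V(s)$. The right side is therefore at most $te^{-\Phi^*-(1+o(1))V(s)}=o(\mathcal R)$.

### 4.5 Reduction to a renewal sum

For $s\in J$, $0<\lambda\le\Delta$ and $L\in[t^\gamma,s+\Delta]$, let
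$$A(s,\lambda,L)=\sum_{n=0}^t(n+1)\,E\Big[p(t-T_n);\ |t-s-T_n|\le\lambda,\ Y_n+h(t-T_n)\ge x,\ S_1,\dots,S_n\le L\Big].$$
By (3.1), and because $t^\gamma<s-\Delta$,
$$\begin{aligned}u_t\mathbf P_t(Y\ge x,\ |M-s|\le\lambda)&\le A(s,\lambda,s+\Delta),\\ u_t\mathbf P_t(Y\ge x,\ |M-s|\le\lambda,\ \text{all other gaps}\le t^\gamma)&=A(s,\lambda,t^\gamma).\end{aligned}\tag{4.10}$$

Let $\tilde P$ make the $S_i$ i.i.d. with law proportional to $q_s(w)\mathbf 1_{\{w\le L\}}$. The normalising constant is $1+O(t^{-2})$, so its $n$th power is $1+o(1)$ for $n\le t$. By (4.5), each moment of $S_1$ under $\tilde P$ is bounded uniformly in $t$, $s$ and $L$. Put
$$Z_n=H'(s)T_n-Y_n,\qquad b=H(s)+H'(s)(t-s)-x,\qquad R_n=b-Z_n .$$

When $|t-s-T_n|\le\lambda$, (4.1) gives
$$p(t-T_n)\,e^{-\psi'(s)T_n+\theta_sZ_n}=(1+o(1))\,e^{-\Phi(s)-\theta_sR_n},\qquad|Y_n+h(t-T_n)-x-R_n|\le\omega .$$
Changing measure to $\tilde P$, we obtain
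$$(1-o(1))\,e^{-\Phi(s)}\,\Sigma(\omega)\le A(s,\lambda,L)\le(1+o(1))\,e^{-\Phi(s)}\,\Sigma(-\omega),\tag{4.11}$$
where
$$\Sigma(y)=\sum_{n=0}^t(n+1)\,\tilde E\big[e^{-\theta_sR_n};\ R_n\ge y,\ |t-s-T_n|\le\lambda\big].$$

**Renewal estimates.** Under $\tilde P$, the steps of $Z_n$ have mean $\tilde\mu\to\mu$ and bounded fourth moment. So for each fixed $c>0$,
$$\tilde P(|Z_n-n\tilde\mu|\ge cn)=O(n^{-2}).\tag{4.12}$$
Let $\mathcal N(y)=\sum_{n\ge0}\tilde P(Z_n\le y)$. By (4.12), $\mathcal N(0)=O(1)$.

Lorden's inequality [L] states that for a random walk with step $X$ and $EX>0$, the expected overshoot over any level $y\ge0$ is at most $E(X^+)^2/EX$. By Wald's identity, the first passage time of $Z_n$ above $y$ therefore has mean $y/\tilde\mu+O(1)$. The expected number of later visits to $(-\infty,y]$ is at most $\mathcal N(0)$. Hence
$$\mathcal N(y)=y/\tilde\mu+O(1)\quad\text{uniformly in }y\ge0.\tag{4.13}$$

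By the Markov property, the number of visits of $Z_n$ to any interval of length $y$ has mean at most $\mathcal N(y)$ and second moment at most $2\mathcal N(y)^2$. Define
$$\Gamma(y)=\sum_{n\ge0}e^{-\theta_sR_n}\mathbf 1_{\{R_n\ge y\}}.$$
Cutting $[y,\infty)$ into intervals of length $1/\theta_s$ gives
$$\|\Gamma(y)\|_{L^2(\tilde P)}\le C\tau^{-1}e^{-\theta_sy}\qquad(y\in\mathbb R).\tag{4.14}$$

**Fluctuations.** Put $\xi_n=Y_n-m_sT_n$ and $\xi^*=\max_{n\le t}|\xi_n|$. Direct substitution shows that
$$R_n=-g(s)+(H'(s)-m_s)(t-s-T_n)+\xi_n.\tag{4.15}$$
By the definition of $m_s$, the steps of $\xi_n$ have mean $O(t^{-2})$ under $\tilde P$. Doob's inequality gives $\tilde E(\xi^*)^4\le Ct^2$. By Cauchy–Schwarz and (4.14),
$$\tilde E\big[\Gamma(-\omega);\ \xi^*>y\big]\le C\tau^{-1}\,t/y^2\qquad(y>0).\tag{4.16}$$

### 4.6 The largest gap is within $\Delta$ of $s^*$

Take $\lambda=\Delta/8$, and consider the centres $s=s^*+j\lambda\in J$ with $j\in\mathbb Z$, $|j|\ge8$. The intervals $[s-\lambda,s+\lambda]$ cover $J\setminus[s^*-\Delta,s^*+\Delta]$.

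Fix such a centre and put $y_j=|j|\lambda/4$. Suppose $\xi^*\le y_j$ and $|t-s-T_n|\le\lambda$ for some $n\le t$. Then (4.8) and (4.15) give
$$|R_n|\ge(1-o(1))|j|\lambda-2\lambda-y_j\ge y_j>\omega .$$
So $R_n\ge-\omega$ forces $R_n\ge y_j$. By (4.14) and (4.16),
$$\Sigma(-\omega)\le Ct\tau^{-1}\big(e^{-c\tau y_j}+t/y_j^2\big).$$

The last bracket sums over $j$ to $o(1)$, because $\tau\Delta\to\infty$ and $t/\Delta^2\to0$. Since $\Phi(s)\ge\Phi^*$, (4.10), (4.11) and Section 4.4 give
$$\mathbf P_t(Y\ge x,\ |M-s^*|>\Delta)=o(\mathcal R).\tag{4.17}$$

### 4.7 The main term

Now take $s=s^*$, $\lambda=\Delta$ and $y=\pm\omega$. Then $g(s)=0$, $\theta_s\sim\tau$ and $b=t-x+o(t)$. Since $\Delta\gg\sqrt t$, the event
$$\mathcal G=\Big\{\xi^*\le\Delta/4,\ \ \max_{n\le t}|T_n-n\tilde ES_1|\le\Delta\Big\}$$
has $\tilde P$-probability $1-o(1)$. On $\mathcal G$, two implications hold for $n\le t$:

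- if $|R_n|\le\Delta/4$, then $|t-s-T_n|\le\Delta$, by (4.15);
- if $|t-s-T_n|\le\Delta$, then $n+1=(1+o(1))(t-x)/\mu$.

Each of the following contributes $o(1/\tau)$ to $\tilde E\Gamma(y)$:

- the event $\mathcal G^c$, by (4.14) and Cauchy–Schwarz;
- the terms with $R_n>\Delta/4$, by (4.14);
- the terms with $n>t$, by (4.12), since $b+\omega\le(1+o(1))t$ and $\mu>1$.

Since $n+1\le t+1$ in every term of $\Sigma(y)$, we conclude that
$$\Sigma(y)=\frac{t-x}{\mu}\,\tilde E\Gamma(y)+o(t/\tau).$$

By Fubini's theorem,
$$\tilde E\Gamma(y)=e^{-\theta_sy}\int_0^\infty\theta_se^{-\theta_sz}\big[\mathcal N(b-y)-\mathcal N(b-y-z)\big]\,dz .$$
By (4.13), the bracket equals $z/\tilde\mu+O(1)$ for $z\le b-y$. It is always at most $\mathcal N(z)=O(z+1)$. Since $\theta_s\to0$, $\theta_sy\to0$ and $\theta_sb\to\infty$, we get $\tilde E\Gamma(y)\sim1/(\mu\tau)$.

By (4.11), for both $L=t^\gamma$ and $L=s^*+\Delta$,
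$$A(s^*,\Delta,L)\sim\frac{t-x}{\mu^2\tau}\,e^{-\Phi^*}.$$
Combining this with (4.10), (4.17) and $u_t\to1/\mu$ proves (2.3) and the conditional statement. ∎

## 5. Proof of Corollary C

Logarithmico-exponential functions form a field closed under differentiation, and each is eventually monotone [H]. So all the limits below exist in $[-\infty,\infty]$, and l'Hôpital's rule applies.

Criticality gives $\psi(s)/s\to0$, hence $\psi'\to0$. Let $k=\lim s\psi'(s)$. Since $\mu<\infty$, we have $k\ge2$. If $k<\infty$, then $p$ is regularly varying, hence so is $Q$, and (U) holds.

Suppose $k=\infty$. Then $\psi'$ eventually decreases strictly to $0$, and
$$\lim \frac{s\psi''(s)}{\psi'(s)}=\lim\frac{\log\psi'(s)}{\log s}\in[-1,0].$$
If $D(s)/\log s$ did not tend to $+\infty$, we would have
$$-(\psi(s)/s)'=D(s)/s^2\le Cs^{-2}\log s.$$
Integrating to infinity would give $\psi(s)=O(\log s)$, contradicting $k=\infty$. So (S1) holds.

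Finally, $h=H+O(1)$ with $H$ logarithmico-exponential and $H(s)/s\to1$. Hence $H'\to1$, and
$$\lim\frac{\psi'H''}{\psi''}=\lim\frac{H'}{\log\psi'}=0 .$$
This is (S2). ∎
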